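\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cst}{C_{\mathrm{st}}}
\newcommand{\Can}{C_{\mathrm{An}}}

\begin{document}

\title[Tight Contact Structures on Figure-Eight Surgeries]{A Short Proof of the
Classification of Tight Contact Structures on Surgeries on the Figure-Eight Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Min counted the tight contact structures on $r$--surgery on the
figure-eight knot for every rational $r$ outside $[-4,-3)\cup[0,1)\cup[4,5)$.
We give a simpler proof of their theorem. The upper bound rests on a monotonicity
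property of the dividing arcs on a fiber of the knot complement. The lower bound
comes from Goodman's Anosov flows and the naturality of the contact invariant.
\end{abstract}

\maketitle

\section{Introduction}

Tight contact structures are well understood on lens spaces, torus bundles and many
Seifert fibered spaces, following work of Giroux and Honda
\cite{Giroux:bif,Honda1,Honda2}. Hyperbolic manifolds have proved harder. The first
infinite family to be settled consists of surgeries on the figure-eight knot, by a
theorem of Conway and Min \cite{CM}. Min and Nonino \cite{MN} later extended the
method to surgeries on the Whitehead link. This paper gives a simpler proof of the
Conway--Min theorem.

Write $M(r)$ for $r$--surgery on the figure-eight knot, and put
\[ \mathcal R=\Q\cap\big((-\infty,-4)\cup[-3,0)\cup[1,4)\cup[5,\infty)\big). \]
A negative rational number has a unique expansion
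$[r_0,\dots,r_\ell]=r_0-1/(r_1-\cdots-1/r_\ell)$ with $r_0\le-1$ and all other
$r_i\le-2$. Let $\Phi$ be the function of period $1$ on $\Q$ such that
\[ \Phi(r)=|r_0(r_1+1)\cdots(r_\ell+1)| \quad\text{when } 0<r\le1
   \text{ and } -1/r=[r_0,\dots,r_\ell]. \]
Set $\Psi(r)=\Phi(-\frac1{r+3})$ for $r<-3$, and $\Psi(r)=0$ otherwise.

\begin{thm}[Conway--Min \cite{CM}]\label{main}
For $r\in\mathcal R$, the number of isotopy classes of tight contact structures on
$M(r)$ is
\[ \begin{cases} 2\Phi(r), & r>0,\\ \Phi(r)+\Psi(r), & r<0.\end{cases} \]
Their Heegaard Floer contact classes are pairwise distinct.
\end{thm}

The proof in \cite{CM} splits $M(r)$ into the knot complement $C$ and a solid torus
$N$, enlarges $N$ as far as possible, and counts what remains. We keep this plan. In
\cite{CM} it is carried out using normal forms for fibers due to Etnyre--Honda
\cite{EH} and to Min, a case-by-case search for bypasses, and a long argument that
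one structure with meridional boundary slope is overtwisted. That proof also draws on
the classification of Legendrian figure-eight knots \cite{EH}, Cofer's results on
handlebodies \cite{Cofer}, the classification on torus bundles \cite{Honda2}, a
gluing theorem, and two papers of Conway \cite{Conway1,Conway2}. We assume none of
these results, and no result of \cite{CM}. Three observations replace them.
\begin{enumerate}
\item A family of dividing arcs on a fiber of $C$ has an integer \emph{phase}, which
records the position of its ends among the dividing curves of $\bd C$. When $N$
cannot be enlarged, the phase is monotone as the fiber moves, and usually constant
(Lemma~\ref{phase}). One trip around the fibration then gives a linear condition on
the boundary slope.
\item We never have to decide whether a candidate structure on $C$ is tight. There
are at most two candidates at each of the slopes $\infty$, $0$ and $-4$. At each of
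the last two slopes, the stabilizations of one known Legendrian knot account for
both.
\item A closed orbit of Goodman's Anosov flow is a Legendrian knot of exactly the kind
needed. With it, the lower bound follows from one lemma and needs no surgery diagrams.
\end{enumerate}

Several ideas are borrowed. Moving a fiber through the Farey graph by means of annuli
is due to Etnyre and Honda \cite{EH}, and the phase computation resembles the
edge-path description of boundary slopes of Floyd and Hatcher \cite{FH}. The removal
of closed dividing curves by bypass rotation, and the use of an overtwisted $S^3$ to
separate the two families of contact classes, come from \cite{CM}. The last step of
Section~\ref{sec:zero} reproves a case of Cofer's count \cite{Cofer}. The
configuration excluded at the end of Section~\ref{sec:thickening} is a pinwheel in the
sense of \cite{HKM}, and Lemma~\ref{distinguish} is Plamenevskaya's argument
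\cite{Plam}. We do not revisit the results of \cite{CM} on fillability and universal
tightness.

\subsection{Organization of Paper}
Section~\ref{sec:background} lists the facts that we quote. The upper bound is proved
in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\section{Contact Geometry Background}\label{sec:background}

Contact structures are positive and cooriented. Giroux flexibility, Giroux's
criterion and Legendrian realization \cite{Giroux:convex,Honda1} are used without
comment.

\subsection{Convex Surfaces and Bypasses}

The attaching arc $\delta$ of a bypass meets the dividing set $\Gamma$ in its two
ends and in one interior point, its \emph{center}. The center cuts $\delta$ into two
\emph{halves}, which we orient away from it. We always view a surface from the side
on which the bypass lies.

To attach the bypass, cut $\Gamma$ at these three points. The two loose ends on the
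right of each half are joined by a copy of that half, its \emph{cap}. The remaining
two are joined by a copy of $\delta$, the \emph{diagonal}. Thus if $\delta$ is
vertical and crosses three horizontal curves, the caps join the lower two on the west
and the upper two on the east, and the diagonal runs from northwest to southeast. In
particular, three distinct parallel curves are merged into one.

A curve on a torus has a \emph{class}, a primitive vector up to sign. Two classes are
\emph{adjacent} if they form a basis, that is, if they span an edge of the Farey
graph. The following facts are from \cite{Honda1}, except for (B3) \cite{Honda3} and
(B4) \cite{HKM}.

\begin{itemize}
\item[(B1)] Let $S$ be a convex disc or annulus with Legendrian boundary on a convex
surface. A boundary-parallel arc of $\Gamma_S$ encloses one point of
$\bd S\cap\Gamma$, which we call a \emph{center of $S$}. If that component of $\bd S$
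has at least four points of $\Gamma$, then $S$ contains a bypass with this center. A
disc with at least four points has two non-consecutive centers. An annulus with more
points on one boundary component than on the other has a center on the former.

\item[(B2)] A bypass can be \emph{slid}: its existence depends only on the isotopy
class of $\delta$ among attaching arcs.

\item[(B3)] Suppose a half of $\delta$ bounds a bigon with a subarc of $\Gamma$ not
containing the other end of $\delta$. If the bigon is on its left, the bypass is
trivial and exists. If it is on its right, the bypass cannot exist in a tight
manifold. Hence inside a tight ball there is a bypass along every attaching arc whose
move leaves the dividing set connected.

\item[(B4)] A bypass along $\delta$ can be \emph{rotated}. Let $\delta'$ be an
attaching arc disjoint from $\delta$, one half of which is a nearby parallel copy of
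a half of $\delta$, on its right. Then there is a bypass along $\delta'$, disjoint
from the first. (Once $\delta$ is attached, $\delta'$ is trivial.)

\item[(B5)] Let a convex torus have two dividing curves of class $a$. A bypass along a
ruling curve of class $v$ replaces $a$ by the last class adjacent to $a$ that is met
in turning clockwise from $a$ to $v$, with $v$ included.
\end{itemize}

When an edge of a contact handlebody is rounded, the dividing curves turn right as
seen from outside \cite{Honda1}. A tight structure on a handlebody is determined by
the dividing sets on its boundary and on discs that cut it into a ball
\cite{Eliashberg}. A \emph{product disc} is one whose boundary meets $\Gamma$ twice;
it has only one possible dividing set.

\subsection{Solid Tori and Contact Surgery}\label{sec:tori}

Write $M(r)=C\cup N$, where $C$ is the knot complement, with meridian $\mu$ and
longitude $\lambda$. The curve $p\mu+q\lambda$ has \emph{slope} $p/q$. The symbols
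$C(s)$ and $N(s)$ denote \emph{tight} structures whose boundary is convex with two
dividing curves of slope $s$.

Slopes increase, cyclically through $\infty$, as one moves away from the core of $N$.
Every slope between $r$ and $s$ occurs on a convex torus with two dividing curves in
$N(s)$. The layer of a bypass as in (B5) is a basic slice, and it contains tori of
exactly the slopes between its boundary slopes \cite{Honda1}. In a tight $M(r)$, no
torus parallel to $\bd N$ has slope $r$, since its Legendrian divides would bound
overtwisted discs.

Contact surgery with negative coefficient $[r_0,\dots,r_\ell]$ on a Legendrian knot
is Legendrian surgery on a link of stabilized push-offs \cite{DG}. There are
$|r_0(r_1+1)\cdots(r_\ell+1)|$ choices of stabilizations. They give different
rotation numbers, and they correspond bijectively to the tight structures on the
surgery torus \cite{DG,Honda1}. We need two cases.
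\begin{itemize}
\item For any integer $j<r$, an $N(\infty)$ with meridian $r$ comes from the standard
neighborhood with meridian $j$ by contact $(-\frac1{r-j})$--surgery. Taking
$r-j\in(0,1]$ shows that there are $\Phi(r)$ structures $N(\infty)$.
\item For $r<-4$, an $N(-3)$ with meridian $r$ comes from the standard neighborhood
with meridian $\infty$ by contact $(r+3)$--surgery. So there are $\Psi(r)$ structures
$N(-3)$.
\end{itemize}
We also use that the maximal Thurston--Bennequin number of the figure-eight knot in
$(S^3,\xi_{\rm std})$ is $-3$; see \cite{EH}. Fix a representative with $tb=-3$, and
let $\Cst$ be the complement of its standard neighborhood. It is a $C(-3)$.

\subsection{Contact Invariants}

Let $c(\xi)\in HF^+(-Y;\Z/2)$ be the contact class of $(Y,\xi)$ \cite{OS}. It is the
image of the class in $\widehat{HF}$, so structures that it distinguishes are also
distinguished there. It vanishes when $\xi$ is overtwisted.

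\begin{thm}[Ghiggini {\cite[Lemma~2.11, Theorem~2.13]{Ghiggini}}]\label{HF}
If $\xi$ is strongly fillable, then $c(\xi)\ne0$. If $\eta$ is obtained from $\xi$ by
Legendrian surgery on a link, with cobordism $W$, then
$F^+_{\overline W,\mathfrak s}(c(\eta))$ equals $c(\xi)$ for the canonical Spin$^c$
structure $\mathfrak s$ of the surgery, and vanishes for every other $\mathfrak s$.
\end{thm}

\subsection{Anosov Flows}

Goodman \cite{Goodman} showed that if a closed orbit $\gamma$ of an Anosov flow has an
annular stable leaf, then every Dehn surgery on $\gamma$ whose slope meets the stable
framing once carries an Anosov flow. Her surgery is performed along a push-off of
$\gamma$ in the stable framing, and leaves the flow unchanged near $\gamma$.

An Anosov flow with orientable weak foliations on an oriented $3$--manifold is tangent
to a positive contact structure that is transverse to these foliations and strongly
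fillable. See Mitsumatsu \cite{Mitsumatsu} and
\cite[Theorem~4.2, Remark~4.11]{Hozoori}.

\begin{prop}\label{anosov}
For each integer $j<0$, the manifold $M(j)$ has a strongly fillable contact structure
in which $N$ is an $N(\infty)$.
\end{prop}

\begin{proof}
The manifold $M(0)$ is the mapping torus of
$\phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The core of $N$ is
the orbit $\gamma$ of the origin under the suspension flow, and its stable framing is
$\mu$. Goodman's surgery therefore gives an Anosov flow on $M(j)$. The surviving orbit
$\gamma$ is parallel to a curve of slope $\infty$ on the surgery torus, so it is
isotopic to the new core, with stable framing $\mu$. It generates $H_1(M(j))$, so the
weak foliations are orientable. In the associated contact structure $\gamma$ is
Legendrian, and transversality makes its contact framing the stable framing.
\end{proof}

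Fix such a structure on $M(-1)$, and let $\Can$ be the complement of $N(\infty)$ in it.

\section{Upper Bound}\label{sec:upper}

\subsection{Convex decomposition}

Let $\Sigma$ be the torus $\R^2/\Z^2$ with the origin, or \emph{puncture}, replaced by
its circle of directions. Then
\[ C=\Sigma\times[0,1]\big/(x,0)\sim(\phi x,1). \]
The longitude $\lambda=\bd\Sigma$ runs clockwise around the puncture, and $\mu$ is
traced by an eigendirection of $\phi$.

Let $s=m/n\ne0$ in lowest terms, with $m\ge1$. A \emph{fiber} of $C(s)$ is a convex
surface isotopic to $\Sigma$ whose Legendrian boundary meets the dividing set of
$\bd C$ minimally. Its dividing set contains $m$ arcs. Call $C(s)$ \emph{rigid} if no
fiber has a boundary-parallel dividing arc.

If $C(s)$ is not rigid, such an arc gives a bypass for $\bd N$ along slope $0$
\cite{Honda1}, and attaching it \emph{thickens} $N$. By (B5), thickening has the
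following effect on the slopes that concern us. A non-integer $s\notin(0,1)$ is
replaced by its larger Farey parent, a negative integer by $s+1$, an integer $s\ge2$
by $\infty$, and $\infty$ by $0$. In particular $\Cst$ is rigid, as otherwise there
would be a figure-eight knot with $tb=-2$.

Structures on $C$ are counted up to isotopy through structures with convex boundary.
The upper bound follows from four lemmas.

\begin{lem}\label{slopes}
If $C(s)$ is rigid, then $s$ is $\infty$, $-4+\frac1j$, $\frac1j$ or $4+\frac1j$ for
some integer $j\ge1$.
\end{lem}

\begin{lem}\label{infty}
There are at most two rigid structures $C(\infty)$.
\end{lem}

\begin{lem}\label{minusfour}
At most two structures $C(-4)$ are the union of a basic slice and a rigid $C(-3)$.
\end{lem}

\begin{lem}\label{zero}
At most two structures $C(0)$ occur as the complement of $N$ in a tight $M(r)$, as $r$
ranges over all non-zero rationals.
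\end{lem}

\begin{thm}\label{upper}
Let $r\in\mathcal R$. If $r>0$, then $M(r)$ has at most $2\Phi(r)$ tight contact
structures, and in each of them $N$ can be taken to be an $N(\infty)$. If $r<0$, it
has at most $\Phi(r)+\Psi(r)$.
\end{thm}

\begin{proof}
The two stabilizations of the Legendrian knot defining $\Can$ have complements $C(0)$
in a tight $M(-1)$. These are not isotopic, because their relative Euler classes
differ by $2$ on $\Sigma$. So they are the two structures of Lemma~\ref{zero}, and
\emph{every $C(0)$ in that lemma contains $\Can$}, as the complement of a basic
slice. In the same way, stabilizing the knot defining $\Cst$ shows that \emph{every
$C(-4)$ in Lemma~\ref{minusfour} contains $\Cst$}.

Now take a tight structure on $M(r)$. Let $N$ be a standard neighborhood of a
Legendrian core, stabilized until its slope is just above $r$, and thicken
repeatedly. Thickening never jumps over an integer, and it lowers the denominator of
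a non-integer slope.

If $r>0$, Lemma~\ref{slopes} shows that we reach slope $\infty$. The resulting
$C(\infty)$ is rigid. Otherwise we could thicken to slope $0$ and then, using $\Can$,
to $\infty$ again, passing through slope $r$. Lemma~\ref{infty} leaves two choices on
$C$, and there are $\Phi(r)$ choices on $N$.

If $r<0$, Lemma~\ref{slopes} shows that either we reach slope $0$, or $r<-4$ and we
pass from $-4$ to a rigid $C(-3)$. In the first case the structure can be isotoped to
equal $\Can$ on $C$, leaving $\Phi(r)$ choices on $N$. In the second it can be
isotoped to equal $\Cst$ on $C$, leaving $\Psi(r)$ choices.
\end{proof}

\begin{remark}
Lemma~\ref{minusfour} is stated at slope $-4$ rather than $-3$ because $C$ has a
symmetry, induced by $-I$, that is not isotopic to the identity. A count up to
contactomorphism would not suffice, and all the identifications below are isotopies.
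\end{remark}

\subsection{The dividing set on a fiber}

Fix a rigid $C(s)$ with $s=m/n$, and let $F$ be a fiber. The ends of $\Gamma_F$ cut
$\bd F$ into $2m$ \emph{gaps}. The arcs of $\Gamma_F$ form at most three parallel
families, of pairwise adjacent classes. The \emph{weight} of a class is the number of
arcs in its family, and consecutive arcs of a family bound a \emph{rectangle}. Closed
dividing curves occur only when there is a single class, and are then parallel to it.
Let $k$ be their number.

Every closed curve meets $\Gamma_F$ an even number of times. So if $m$ is even, then
$k$ and all weights are even. If $m$ is odd, then either $F$ has a single class and
$k$ is odd, or $F$ has three classes of odd weight. In the last case we call $F$ a
\emph{triangle} $(a,c,b)$, listing the vectors clockwise with $c=a+b$. Any of the
three classes can be put in the middle. The two regions of a triangle that are not
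rectangles are hexagons.

\begin{lem}\label{gap}
Let $\delta$ be an attaching arc on a fiber $F$. Suppose that one half \emph{cuts off
a gap on its right}: together with a gap and two subarcs of $\Gamma_F$, it bounds a
disc $P$ on its right. Suppose also that the region of
$F\setminus(\Gamma_F\cup\delta)$ on the left of the other half touches
$\Gamma_F\setminus P$, as happens if that half ends outside $P$. Then there is no
bypass along $\delta$.
\end{lem}

\begin{proof}
By (B4) we may rotate the other half so that it ends outside $P$. The cap of the first
half then creates a boundary-parallel arc, contradicting rigidity.
\end{proof}

We lift fibers to the cyclic cover $\Sigma\times\R$, and write $\phi$ also for the
deck transformation $(x,t)\mapsto(\phi x,t+1)$. A \emph{layer} is the handlebody
between a fiber $F$ and either $\phi F$ or a fiber between $F$ and $\phi F$. It is
tight, and its boundary consists of a \emph{bottom}, a \emph{top} and a \emph{side}.
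An arc of class $v$ times the interval is a compressing disc $D_v$ of the layer.

Let $f_F(v)$ be the minimal intersection number of $\Gamma_F$ with a closed curve of
class $v$. Suppose that a layer from $F_0$ up to $F_1$ satisfies
\begin{equation}\label{imbalance}
f_{F_0}(v)>f_{F_1}(v),\qquad f_{F_0}(v)\ge4.
\end{equation}
Then (B1), applied to a vertical annulus, gives a bypass above $F_0$ along a curve of
class $v$ in minimal position. We call such a bypass \emph{straight}. Attaching it
lowers $f(v)$. For the layer from $F$ to $\phi F$, condition \eqref{imbalance} holds
for every long $v$ close to the expanding direction of $\phi$. Indeed, $f_F$ is a sum
of terms $|\det(\cdot,a)|$, and $f_{\phi F}(v)=f_F(\phi^{-1}v)$.

\begin{lem}\label{moves}
Let $F'$ be obtained by attaching a straight bypass above $F$, along a curve of class
$v$. Then one of the following holds.
\begin{enumerate}
\item $F$ has a single class and $k\ge2$. Then $F'$ has the same class and $k-2$
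closed curves.
\item $m=k=1$. Then $F'$ also has $k=1$, its class is given by \textup{(B5)}, and each
end of the arc has turned through an angle less than $\pi$.
\item $m\ge3$, $k=1$, and $F$ has the single class $a$. Then the two outermost arcs
are replaced, and $F'$ is a triangle $(a,c,b)$ with weights $(m-2,1,1)$. If $v$ is
adjacent to $a$, then $b=\pm v$.
\item $F$ is a triangle $(a,c,b)$, with the bypass centered on the only arc of class
$c$. Then $F'$ is a triangle with the same classes, or has the single class $b$, or is
the triangle $(c,b+c,b)$ with weights $(1,1,m-2)$.
\end{enumerate}
We call the last outcome a \emph{flip}. In a flip, the new arc of class $c$ takes over
the ends of the old arc of class $a$.
\end{lem}

\begin{proof}
The center cannot lie on an arc bordering a rectangle. If it did, one half would cross
the rectangle and cut off a gap on its right. The region on the left of the other half
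would follow that arc to $\bd F$ and cross a gap to a third end of $\Gamma_F$, so
Lemma~\ref{gap} would apply. Hence if $m\ge2$, the center lies on a closed curve or on
an arc of weight one. So (1)--(4) cover all cases. In (1), three distinct parallel
components merge.

For the other cases, draw the universal cover of the torus with $a=(1,0)$. When $k=1$,
the arcs lie along integer heights and the closed curve along half-integer heights.

In (2), follow the new arc eastward from the origin. If the center is on the arc, it
takes a cap down to height $-\frac12$, runs west, takes a cap down to height $-1$, and
runs east to a puncture. If the center is on the closed curve, it either does the same
upward, or takes the diagonal down to height $-1$ and runs east. It always stays in a
horizontal strip of height one, which bounds the turning. The class is found by
filling in the puncture.

In (3), a shear makes the attaching arc vertical. The two caps and the closed curve
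form an arc of class $b=(0,-1)$, and the diagonal gives an arc of class $c=(1,-1)$.

In (4), take $b=(0,-1)$, so that the arc of class $c$ is a diagonal of the unit
square. Each half crosses a hexagon and cuts off a gap, on its left by
Lemma~\ref{gap}. So the attaching arc runs from $(x_0,0)$ to $(x_1,1)$, with both ends
on arcs of class $a$. If these arcs are distinct, the caps have class $b$, the
diagonal has class $c$, and an arc of class $a$ survives. Suppose they coincide. If
$x_1>x_0$, the caps have class $b$ and the diagonal closes up to a curve of class $b$.
If $x_1<x_0$, the diagonal is an arc of class $c$ joining the old ends of $a$, and the
two caps form one arc of class $(1,-2)=b+c$.
\end{proof}

\subsection{The phase}

The dividing curves of $\bd C$ lift to parallel lines in its universal cover. Call
these \emph{strands}, and number them clockwise. The lifted ends of $\Gamma_F$
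interleave with the strands, and we give the label $p$ to the end between strands
$p-1$ and $p$. By the rule for rounding edges, in any layer
\begin{equation}\label{rounding}
\text{strand $p$ joins end $p$ of the bottom to end $p+1$ of the top.}
\end{equation}
Translation by $\lambda$ adds $2m$ to the labels. As the strands have class
$m\mu+n\lambda$, translation by $\mu$ adds $-2n$.

Straightening the arcs gives each lifted end a direction, which we regard as a real
angle measured clockwise. Adding $m$ to the label adds $\pi$ to the direction. Now let
$m$ be odd. For a direction $v$ that occurs on $F$, the \emph{phase} $h_F(v)$ is the
label of the end with direction $v$ of the central arc of that family. Letting $\phi$
act on angles so as to fix its eigendirections, we have
\begin{equation}\label{monodromy}
h_{\phi F}(\phi v)=h_F(v)-2n.
\end{equation}
If $v$ occurs on both the bottom $F_0$ and the top $F_1$ of a layer, its \emph{drop}
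is $d=h_{F_0}(v)-h_{F_1}(v)$. For example, $c$ has drop $1$ in the layer of a flip.

\begin{lem}\label{phase}
The drop satisfies $d\ge0$. If $m\ge3$ and $d\ge1$, then $v$ has weight one on both
$F_0$ and $F_1$. In that case $D_v$ contains a bypass centered on the bottom arc of
class $v$, each half of which cuts off a gap on its left.
\end{lem}

\begin{proof}
Let $y_0$ and $y_1$ be the central arcs of class $v$ on the bottom and top, and put
$p=h_{F_0}(v)$. By \eqref{rounding}, $y_0$ is joined to strands $p$ and $p+m$, while
$y_1$ is joined to strands $p-d-1$ and $p-d-1+m$. If $d=-1$, they close up to a
dividing curve that bounds $D_v$, contradicting tightness. It remains to treat the
case $d\le-2$ and the case $d\ge1$, $m\ge3$.

Position $\bd D_v$ as follows. It crosses $y_0$ at the midpoint and follows $y_0$ to
both ends. It then climbs the side in two parallel spirals, each crossing $|d+1|-1$
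strands. Finally it follows $y_1$ and crosses it at the midpoint. The spirals climb
clockwise if $d\le-2$ and counterclockwise if $d\ge1$. We claim that the crossings
with $y_0$ and $y_1$ are centers of $D_v$.

Suppose first that $d\ne-2$. A bypass centered on the side could be slid entirely into
the side and then down to $F_0$. There it runs parallel to $\bd F_0$ across three
consecutive ends, and its clockwise half cuts off a gap on its right. If $m\ge3$, the
other half ends outside the disc $P$ of Lemma~\ref{gap}. This is also true if $m=1$
and the spirals are clockwise: the two ends are then on the same strand, but the
counterclockwise end is lower, hence farther from $\bd F_0$. So no center lies on the
side, and (B1) proves the claim.

If $d=-2$, push each spiral clockwise across the strand leading to $y_1$, reversing
the crossing with $y_1$. Now $\bd D_v$ meets the dividing set four times. An attaching
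arc centered at either new point has a bigon on the right of its upper half. By (B3)
these points are not centers, and the claim follows again.

Slide the bypass centered on $y_0$ into $F_0$. Each half follows $y_0$ to an end and
cuts off the adjacent gap. If $d\le-2$, the gaps are on the right, and
Lemma~\ref{gap} gives a contradiction. (For $m\ge3$ the other half ends outside $P$.
For $m=1$ the region on its left touches a closed dividing curve.)

If $d\ge1$, the gaps are on the left. Were the weight of $v$ at least $3$, the halves
would cross rectangles to two different arcs, and so would also cut off gaps on their
right, contrary to Lemma~\ref{gap}. The same argument applies at $y_1$.
\end{proof}

\subsection{Thickening $C(s)$}\label{sec:thickening}

Define $u_j$ for $j\in\Z$ by $u_0=(0,1)$, $u_1=(1,0)$ and $u_{j+2}=u_j+u_{j+1}$. Then
$\phi u_j=u_{j+2}$. The vectors $u_0,u_2,u_4,\dots,u_3,u_1$ lie in clockwise order in
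the first quadrant, and we give them angles in $[0,\pi/2]$. The proof below also shows
the following.

\begin{lem}\label{normal}
A rigid $C(-3)$ or $C(\infty)$ has a fiber with the single class $u_0$ and $k=1$.
\end{lem}

\begin{proof}[Proof of Lemmas~\ref{slopes} and~\ref{normal}]
Every fiber has a straight bypass above it. If $m$ is even, only case (1) of
Lemma~\ref{moves} is available, and it cannot apply to a fiber with $k$ minimal. So
$m$ is odd.

\smallskip
\emph{Case A: some fiber $F$ has a single class, equal to some $u_j$.}
Using $\phi$ and Lemma~\ref{moves}(1), we may assume that $j\in\{0,1\}$ and $k=1$.

Let $m\ge3$. The class $u_{j+2}$ satisfies \eqref{imbalance} in the layer from $F$ to
$\phi F$. By Lemma~\ref{moves}(3), we obtain a triangle $F'$ with weights $(m-2,1,1)$,
equal to $(u_0,u_0+u_2,u_2)$ or to $(u_1,-u_2,-u_3)$. The first class keeps its phase,
and the phase of the last is larger by $(m+1)/2$. So, by \eqref{monodromy}, the drop
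of $u_{j+2}$ from $F'$ to $\phi F$ is
\[ d=\frac{m+1}2+2n\quad(j=0),\qquad\qquad d=\frac{m+1}2-m+2n\quad(j=1). \]
This class has weight $m$ on $\phi F$, so $d=0$ by Lemma~\ref{phase}. Hence
$s=-4+1/|n|$ if $j=0$, and $s=4+1/n$ with $n\ge1$ if $j=1$.

Let $m=1$. The class $u_{j+3}$ meets $\Gamma_F$ four times and $\Gamma_{\phi F}$
twice. For either value of $j$, the resulting bypass gives a fiber $F'$ of class
$u_2$, by (B5). So we may assume that $j=0$. By Lemma~\ref{moves}(2),
$h_{F'}(u_2)\le h_F(u_0)+1$. The drop of $u_2$ from $F'$ to $\phi F$ therefore
satisfies $0\le d\le1+2n$. Hence $n\ge0$, and $s=\infty$ or $s=1/n>0$.

\smallskip
\emph{Case B: there is no such fiber.}
The Farey edges $\{u_{2j+1},u_{2j+2}\}$ cut the Farey tessellation into a sequence of
regions, and $\phi$ shifts this sequence forward by one. The classes of each fiber lie
in a unique closed region. By Lemma~\ref{moves}, a straight bypass can change this
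region only by a flip across one of these edges.

Take any fiber $F$, and a class $v$ of $\phi F$ that is not a vertex of the region of
$F$. Then $f_{\phi F}(v)<m$, whereas $f(v)\ge m$ on every fiber not containing $v$. So
we can keep attaching straight bypasses along $v$ until $v$ appears. If $m=1$ there
are no flips. The class then stays in its region and is never adjacent to $v$, so that
\eqref{imbalance} holds forever, which is absurd.

Thus $m\ge3$, and some flip crosses one of the edges forward. After applying a power
of $\phi$, it takes $(u_0,u_2,u_1)$ to a triangle $G=(u_2,u_3,u_1)$ with weights
$(1,1,m-2)$. The drop of $u_3$ from $G$ to $\phi G$ is $d=2n-(m-1)/2$. If $m\ge5$,
then $u_3$ has weight at least $3$ on $\phi G$. So $d=0$ and $s=4+1/n$ with $n\ge1$.

It remains to exclude $m=3$. Here $d$ is odd, so $d\ge1$, and Lemma~\ref{phase} gives
a straight bypass centered on the arc of class $u_3$. It cannot produce the single
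class $u_1$, so it is a flip across the edge $\{u_1,u_3\}$. Continue with straight
bypasses along the class $u_4$ of $\phi G$. They must flip back across this edge,
giving a fiber $G'$ with the same classes as $G$.

From $G$ to $G'$, the drop of $u_3$ is at least $1$, by the first flip and
Lemma~\ref{phase}. All weights are one, so the three classes have the same drop. Apply
Lemma~\ref{phase} to three disjoint discs $D_{u_1}$, $D_{u_2}$, $D_{u_3}$ of this
layer. We obtain three disjoint bypasses above $G$. In either hexagon of $G$, their
halves cut off the three gaps on the left, so the central disc lies on the right of
all three. When they are attached, the three caps close up around this disc to form a
contractible dividing curve. This contradicts tightness.

The slopes $-3$ and $\infty$ arose only in Case A with $j=0$, which proves
Lemma~\ref{normal}.
\end{proof}

\subsection{Tight contact structures on $C(\infty)$}

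On a fiber with $m=k=1$, define a \emph{shift} to be a bypass above it, centered on
the arc, with one half ending on the closed curve and the other cutting off a gap on
its left. There are two such attaching arcs up to isotopy, distinguished by the sign
of the region containing the gap. Call the shift \emph{positive} if this region is
positive.

The cap of the half that cuts off the gap becomes the new closed curve. The other cap
and the diagonal lead each end of the arc clockwise past half of the puncture. So a
shift preserves the class and $k$, and lowers the phase by one.

\begin{proof}[Proof of Lemma~\ref{infty}]
Take $F$ as in Lemma~\ref{normal}, and change basis so that $u_0$ points east and
$u_2$ points south. Give the east end of $\Gamma_F$ the label $0$. Since $n=0$, the
south end of $\Gamma_{\phi F}$ also has label $0$, and is joined to strand $-1$. The
south gap of $F$ lies between strands $0$ and $1$. So $\bd D_{u_2}$ can be drawn with
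four crossings: one on the closed curve of $F$, one on the arc of $\phi F$, and one on
each of two counterclockwise spirals.

We first find a fiber with a positive shift. If the two points on the side are centers
of $D_{u_2}$, their bypasses slide down to the two shifts on $F$.

Otherwise the point on the closed curve is a center. Its bypass slides to the segment
$\delta$ from $(-\eps,0)$ to $(\eps,1)$. By (B4), there is a disjoint bypass along the
segment from $(-2\eps,0)$ to $(-\eps/2,1)$. Attach this one first. The result is a
fiber of class $u_2$ with $k=1$. Its closed curve consists of the diagonal and the
interval from $(-2\eps,0)$ to $(-\eps/2,0)$, and so contains the lower end of
$\delta$. The center of $\delta$ lies on the new arc, and the upper half of $\delta$
cuts off a gap on its left. So $\delta$ is now a shift. Using the segment from
$(\eps/2,0)$ to $(2\eps,1)$ instead makes $\delta$ a shift whose lower half cuts off
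the gap. The two halves lie in regions of opposite sign, so one of these shifts is
positive.

After applying $\phi^{-1}$ if necessary, we may thus assume that $F$ itself has a
positive shift. Attach it, and consider the remaining layer up to $\phi F$. Now strand
$-1$ joins the east end of the bottom arc to the south end of the top arc. Both
$\bd D_{u_0}$ and $\bd D_{u_2}$ can climb alongside this strand and the opposite one,
without crossing them. Each then meets one arc and one closed curve, once each. So
these are disjoint product discs, and the remaining layer has at most one tight
structure. Hence $C(\infty)$ is determined by the signs of the regions of $F$, for
which there are two choices.
\end{proof}

\subsection{Tight contact structures on $C(-4)$}

\begin{proof}[Proof of Lemma~\ref{minusfour}]
We find a fiber of $C(-4)$ whose dividing set is four arcs of class $u_0$. Take a
fiber $F$ of the rigid $C(-3)$ as in Lemma~\ref{normal}, and extend it by a convex
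annulus $A$ in the basic slice. There is no boundary-parallel arc on the inner
boundary of $A$, since it would give a torus of slope $\infty$ in the slice. So
$\Gamma_A$ consists of six spanning arcs and one arc $\beta$ joining two outer ends,
say $p$ and $p+1$.

Cut the slice along $A$. Since $n=-1$ on both boundary tori, the top dividing set is
the bottom one with all labels raised by $2$. Let $\delta$ be the attaching arc on $A$
that runs parallel to the outer boundary across the ends $p+1$, $p+2$, $p+3$. Its move
carries $\beta$ to the ends $p+2$, $p+3$, and turns the bottom dividing set into the
top one. The strip between the ends $p+4$ and $p+5$ gives a product disc, disjoint
from $\delta$, that cuts the slice into a ball. After the move, the dividing set of
this ball is that of an invariant neighborhood of a disc, so it is connected. By (B3),
there is a bypass along $\delta$.

We can therefore move $\beta$ past two spanning arcs as often as we like. The two gaps
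in the annular regions of $F$ have opposite signs. So we may assume that the ends
$p+2$ and $p+3$ flank one of these gaps, and hence belong to one outermost arc of
$F\cup A$. Keep the half of $\delta$ that ends on $\beta$, and rotate the other half
so that it ends on the closed dividing curve. Attaching this bypass replaces $\beta$,
the outermost arc and the closed curve by two arcs of class $u_0$. One joins $p$ to
$p+3$, and the other joins $p+1$ to $p+2$. This is the required fiber $E$.

Label the ends of $\Gamma_E$ with direction $u_0$ by $1,\dots,4$. The ends of
$\Gamma_{\phi E}$ with direction $u_2$ then have labels $3,\dots,6$. On both $E$ and
$\phi E$, an arc of class $u_0$ joins the gaps $(2,3)$ and $(6,7)$ without meeting the
dividing set, and an arc of class $u_2$ likewise joins the gaps $(4,5)$ and $(8,9)$.
By \eqref{rounding}, $D_{u_0}$ and $D_{u_2}$ are product discs. So $C(-4)$ is
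determined by the signs of the regions of $E$.
\end{proof}

\subsection{Tight contact structures on $C(0)$}\label{sec:zero}

\begin{proof}[Proof of Lemma~\ref{zero}]
In this proof, the boundary of a fiber $F$ is a Legendrian longitude that crosses one
dividing curve of $\bd C$ twice and misses the other, which we call $\sigma$. Let $Y$
be the layer from $F$ to $\phi F$, with its edges rounded. The curve $\sigma$ runs
around the middle of its side.

Cut $\bd Y$ along a longitude that crosses $\sigma$ twice. Either part, pushed into
$Y$, is a new fiber. Its dividing arc is a piece of $\sigma$, and so is
boundary-parallel. From now on we consider only fibers whose arc is boundary-parallel.
Such a fiber has some number $k$ of boundary-parallel closed dividing curves and an
even number of non-separating ones.

\smallskip
\emph{Step 1: the non-separating curves can be removed without changing $k$.}
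If there are any, \eqref{imbalance} gives a bypass crossing only these curves. If
there are at least four, it removes two. If there are two, one half crosses the
annulus between them and the other crosses a pair of pants. Rotate the latter half so
that it ends on the dividing curve or arc in the third boundary component of the
pants. The bypass then merges the two curves into that component, without changing its
isotopy class.

\smallskip
\emph{Step 2: we may take $k=0$.}
Choose $F$ with no non-separating curves and with $k$ minimal. The arc of $F$ closes
up in $\bd Y$ to a curve that is not contractible, and so is parallel to $\lambda$.
Thus $\bd Y$ has $2k+3$ parallel dividing curves, with $\sigma$ in the middle. Each
disc $D_v$ crosses each of them twice.

No center of $D_v$ lies on $\sigma$. Indeed, all attaching arcs across the middle
three curves are isotopic in $\bd Y$. They include arcs in $\bd C$ that twist any
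number of times along $\lambda$. By (B5), such a bypass could therefore be used to
change the slope from $0$, increasing through $\infty$, to $-1/j$ for $j$ as large as
we like. This would pass through slope $r$.

Suppose that $k\ge1$. Attach a bypass from $D_v$, centered above $\sigma$, say. Then
form a new fiber from the part of $\bd Y$ above $\sigma$, cutting so that this part
contains the attaching arc. Before the move, this part had $k+1$ closed dividing
curves. If the attaching arc meets three distinct curves, the move removes two of
them. Otherwise it is centered on the curve bounding the punctured torus, and it
replaces that curve and the next by two non-separating curves, which Step~1 removes.
Either way we obtain a fiber with $k-1$ closed curves, a contradiction.

\smallskip
\emph{Step 3: when $k=0$, the structure on $Y$ is unique.}
Take disjoint discs $D$ and $D'$ of adjacent classes. Each is a rectangle with three
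points on either vertical side, and the middle points are not centers. So its dividing
set consists of three parallel chords, with centers at two opposite corners. There are
two such configurations, and they differ by one bypass move. We show that this bypass
exists, so that the configuration on each disc can be changed at will.

Cut $Y$ along $D$ and $D'$ to obtain a ball. Going around the ball, we see three
horizontal dividing curves interrupted by four disc faces. Rounding the edges turns
each chord diagram by half a step. On one of the two faces belonging to $D$, the three
curves then pass straight across. On the other they form a tangle $T$, which joins the
top two points on one side, joins the bottom two on the other side, and joins the
remaining two points to each other. The same holds for $D'$, with the same $T$,
because the rounding always turns in the same direction. Changing the configuration of
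a disc exchanges the roles of its two faces.

The dividing set of the ball is thus the closure of $T^2$. The bypass move alters one
face, leaving the closure of $T$ or of $T^3$. Since $T^2=T$ and the closure of $T$ is
connected, the bypass exists by (B3).

\smallskip
Finally, once we know which dividing curve of $\bd C$ is $\sigma$, the gap cut off by
the arc of $F$ is forced. The other choice would close up to a contractible curve in
$\bd Y$. This leaves at most two structures.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{lem}\label{distinguish}
Fix a framed knot in a rational homology sphere $Y$, and a negative surgery
coefficient. Let $\eta$ be obtained by contact surgery with this coefficient on a
Legendrian realization $L$ of the framed knot in $(Y,\xi)$. Then $c(\eta)$ determines
$c(\xi)$. If $c(\xi)\ne0$, then $c(\eta)\ne0$, and different choices of stabilizations
of $L$ give different classes $c(\eta)$.
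\end{lem}

\begin{proof}
All these surgeries have the same smooth cobordism $W$. By Theorem~\ref{HF}, the
images of $c(\eta)$ under the maps $F^+_{\overline W,\mathfrak s}$ recover $c(\xi)$
and, if $c(\xi)\ne0$, the canonical Spin$^c$ structure. The first Chern classes of two
such structures differ by the class in $H^2(W,Y)$ given by the differences of rotation
numbers \cite{Gompf}. This group injects into $H^2(W)$, as $H^1(Y)=0$.
\end{proof}

\subsection{Positive surgeries}

\begin{prop}\label{positive}
For $r\ge1$, there are $2\Phi(r)$ contact structures on $M(r)$ with distinct non-zero
contact classes.
\end{prop}

\begin{proof}
The manifold $M(1)$ is the Brieskorn sphere $\Sigma(2,3,7)$, which is also
$(-1)$--surgery on the right-handed trefoil. By Lemma~\ref{distinguish}, Legendrian
surgeries on the two stabilizations of the trefoil with $tb=1$ have distinct non-zero
classes. This settles $r=1$. By Theorem~\ref{upper}, in each of these two structures
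$N$ can be taken to be an $N(\infty)$, which is a standard neighborhood of a
Legendrian knot. For $r>1$, contact $(-\frac1{r-1})$--surgery on these knots gives
$2\Phi(r)$ structures on $M(r)$. Their classes are distinct and non-zero by
Lemma~\ref{distinguish}.
\end{proof}

\subsection{Negative surgeries}

\begin{prop}\label{negative}
For negative $r\in\mathcal R$, there are $\Phi(r)+\Psi(r)$ contact structures on
$M(r)$ with distinct non-zero contact classes.
\end{prop}

\begin{proof}
Choose an integer $j<r$. The structure on $M(j)$ from Proposition~\ref{anosov} has
non-zero class, by Theorem~\ref{HF}. Contact $(-\frac1{r-j})$--surgery on the core of
its $N(\infty)$ gives $\Phi(r)$ structures on $M(r)$ with distinct non-zero classes.
For $r\ge-3$ we are done.

For $r<-4$, contact $(r+3)$--surgery on the figure-eight knot with $tb=-3$ in
$(S^3,\xi_{\rm std})$ gives $\Psi(r)$ structures with distinct non-zero classes. To
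compare the two families, let $\eta$ belong to the first. Its $N(\infty)$ contains an
$N(-3)$. Replace this $N(-3)$ by the standard neighborhood with meridian $\infty$. The
result is a contact structure on $S^3$ containing a figure-eight knot with $tb=-3$, on
which $\eta$ is a contact $(r+3)$--surgery. This $S^3$ is overtwisted, because it
contains a torus with meridional Legendrian divides around the knot. Its class
vanishes, while $c(\xi_{\rm std})\ne0$. By Lemma~\ref{distinguish}, $c(\eta)$ differs
from every class in the second family.
\end{proof}

A structure with non-zero contact class is tight. So Propositions~\ref{positive}
and~\ref{negative} attain the bounds of Theorem~\ref{upper}, and Theorem~\ref{main}
follows.

\end{document}
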